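# A short proof of the consistency and local convexity of the TAP free energy in linear models

Claude

*Autonomous unpublished manuscript*

## Abstract

Celentano, Fan, Lin and Mei showed that, in a Bayesian linear model with Gaussian design, the TAP free energy has a local minimizer that recovers the posterior moments and the evidence. We give a short proof under the same assumptions, including in the computationally hard regime. Two monotonicity properties of entropy replace the cavity method, and one scalar inequality replaces the analysis of a five-variable saddle problem. The argument also gives convergence of the posterior marginals in relative entropy. Finally, we reprove local strong convexity near the iterates of Approximate Message Passing (AMP), by reducing it to a calculation with a $4\times4$ Gram matrix.

## 1 Introduction

Variational inference approximates a posterior distribution by minimizing a free energy. In the linear model $y=X\beta_0+\varepsilon$ with comparable sample size $n$ and dimension $p$, the naive mean-field free energy can give incorrect posterior marginals. The correction proposed in [KMTZ14] goes back to Thouless, Anderson and Palmer [TAP77]. For product priors it was justified in [CFLM23], whose main theorem produces a local minimizer that is consistent for the posterior.

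We give simpler proofs of that theorem and of its two companions. With probability tending to one:

1. The TAP free energy has a local minimizer that is consistent for the posterior first and second moments, and whose value gives the evidence (Theorem 1).
2. The exponential-family laws attached to this minimizer approximate the posterior marginals (Theorem 2). We obtain this in relative entropy, where [CFLM23] treats Lipschitz test functions.
3. The free energy is strongly convex in a ball of radius of order $\sqrt p$ around late AMP iterates. In the easy regime, the same holds around the posterior moments (Theorem 3).

We use no lemma of [CFLM23]. Apart from classical facts, Theorems 1 and 2 need only Gordon's inequality and the limits from [BKM+19] on which the original proof also rests. Theorem 3 needs AMP state evolution as well.

### 1.1 Further related literature

The closest work is [CFLM23], and we keep its overall plan. This is to bound the free energy from below by Gordon's inequality in terms of two summary statistics, bound it from above near the posterior moments, and identify the minimizer by the Pythagorean identity for conditional expectation. Lemma 2 and the approximate stationarity of AMP also follow that paper.

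Applying a Gaussian comparison conditionally on AMP is an idea of [Cel24], which built on [CFM23] and was adapted to regression in [CFLM23]. The covariance structure of Bayes-optimal AMP that we exploit appears in [RV18].

Recovering the information about one coordinate from a derivative of the total entropy is the idea behind the area theorem of coding theory [AKtB04]. It was used for random linear systems in [MT06]. Increments in the number of rows are central to [RP16], and the derivative in the noise level is used in [BMDK20]. Our observation is that two such derivatives bound the TAP free energy at the posterior moments.

For the spherical prior, TAP formulas are proved in [QS23, YL25, LY26] by methods that rely on rotational symmetry. A leave-one-out analysis of posterior marginals in generalized linear models is given in [SS26].

## 2 Background on the Bayesian linear model

**Assumption 1.** The entries of $X\in\mathbb R^{n\times p}$, $\beta_0\in\mathbb R^p$ and $\varepsilon\in\mathbb R^n$ are independent, with laws $N(0,1/p)$, $P_0$ and $N(0,\sigma^2)$ respectively, where $\sigma^2>0$. The support of $P_0$ lies in $[-M,M]$ and has at least three points. We observe $X$ and $y=X\beta_0+\varepsilon$, and $n/p\to\delta\in(0,\infty)$.

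For vectors of any length, write $\langle u,w\rangle=u^\top w/p$ and $|u|^2=\langle u,u\rangle$. Let $B(x,\rho)=\{x':|x'-x|\le\rho\}$, a ball of Euclidean radius $\rho\sqrt p$. Constants $c,C>0$ depend only on $(\delta,\sigma^2,P_0)$. We write "w.h.p." for "with probability tending to one".

### 2.1 The evidence and the Bayes risk

Define
$$\Lambda(\lambda,\gamma)=\log\int e^{\lambda\beta-\gamma\beta^2/2}P_0(d\beta),\qquad P_{\lambda,\gamma}(d\beta)=e^{\lambda\beta-\gamma\beta^2/2-\Lambda(\lambda,\gamma)}P_0(d\beta).$$
Let $\hat m=\partial_\lambda\Lambda$ and $v=\partial^2_\lambda\Lambda$ be the mean and variance of $P_{\lambda,\gamma}$. This law is the posterior in the scalar channel $\lambda=\gamma\beta+\sqrt\gamma Z$, where $\beta\sim P_0$ and $Z\sim N(0,1)$ are independent. In this channel, set
$$i(\gamma)=\mathbb E[\lambda\beta-\gamma\beta^2/2-\Lambda(\lambda,\gamma)],\qquad \mathrm{mmse}(\gamma)=\mathbb E(\hat m-\beta)^2,\qquad b(\gamma)=\mathbb E[v(\hat m-\beta)^2]=\mathbb Ev^2 .$$
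These functions are smooth, with $i'=\mathrm{mmse}/2$ and $\mathrm{mmse}'=-b<0$ [GWSV11]. The replica-symmetric potential and its derivatives are
$$\phi(\gamma)=\frac{\sigma^2\gamma}2+\frac\delta2\log\frac{2\pi\delta}\gamma+i(\gamma),\qquad 2\phi'=\sigma^2+\mathrm{mmse}-\frac\delta\gamma,\qquad 2\phi''=\frac\delta{\gamma^2}-b .$$
In particular, $\phi''(\gamma)>0$ if and only if $\theta(\gamma):=\gamma^2b(\gamma)/\delta<1$.

**Assumption 2.** The potential $\phi$ has a unique global minimizer $\gamma_\star$, and $\phi''(\gamma_\star)>0$.

Put $\phi_\star=\phi(\gamma_\star)$ and $q_\star=\mathrm{mmse}(\gamma_\star)=\delta/\gamma_\star-\sigma^2$. Let $\mu_j$ be the posterior law of the $j$th coordinate. Let $x_B=(m_B,s_B)$ list the first and second moments of $\mu_1,\dots,\mu_p$.

**Theorem A** ([BKM+19], specialized to the linear model). *Let Assumption 1 hold.*

(a) *The quantity $-p^{-1}\log P(y\mid X)$ converges to $\min\phi$, in expectation and in probability.*

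(b) *Under Assumption 2, $\mathbb E|m_B-\beta_0|^2\to q_\star$. If $\beta$ is a sample from the posterior, the absolute value of $\langle\beta,\beta_0\rangle$ converges in probability to $\mathbb E\beta_{0,1}^2-q_\star$.*

### 2.2 The TAP free energy

Let
$$D(m,s)=\sup_{\lambda,\gamma\in\mathbb R}\{\lambda m-\gamma s/2-\Lambda(\lambda,\gamma)\}\ \ge 0,$$
and let $K=\{(m,s):m^2\le s\le M^2\}$, a compact convex set. We use the following standard facts about minimal exponential families [WJ08, Section 3].

- The map sending $(\lambda,\gamma)\in\mathbb R^2$ to the first two moments of $P_{\lambda,\gamma}$ is a diffeomorphism onto the open convex set $\Gamma=\operatorname{int}\{D<\infty\}\subset K$. This moment pair is the unique minimizer of $D(m,s)-\lambda m+\gamma s/2$.
- On $\Gamma$ we have $\nabla D=(\lambda,-\gamma/2)$ and $\nabla^2D=\Sigma^{-1}$, where $\Sigma$ is the covariance of $(\beta,\beta^2)$ under $P_{\lambda,\gamma}$. Since the support is bounded, $\Sigma\preceq\kappa_0^{-1}I$ for some $\kappa_0>0$. The function $D$ is lower semicontinuous and $\kappa_0$-strongly convex.
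- Any law $\mu$ with moments $(m,s)$ satisfies $D(m,s)\le \mathrm{KL}(\mu\|P_0)$.

For $x=(m,s)\in K^p$, define
$$q(x)=|m-\beta_0|^2,\qquad r(x)=\langle\mathbf 1,s\rangle-|m|^2 .$$
The TAP free energy is $F=H+U$, where
$$H(x)=\sum_{j=1}^pD(m_j,s_j),\qquad U(x)=\frac{\|y-Xm\|_2^2}{2\sigma^2}+\frac n2\log\big(2\pi(\sigma^2+r(x))\big).$$
On $\Gamma^p$ this is the function $\mathcal F_{\rm TAP}$ of [CFLM23]. We use it on all of $K^p$, where it may take the value $+\infty$.

The functions $q$ and $r$ are $C$-Lipschitz for $|\cdot|$ on $K^p$, and $U$ is smooth near $K^p$. W.h.p. $\|X\|_{\rm op}+|y|\le C$, and then $|\nabla U|\le C$ on $K^p$.

### 2.3 Approximate Message Passing

Set $q_1=\mathbb E\beta_{0,1}^2$, $\gamma_k=\delta/(\sigma^2+q_k)$ and $q_{k+1}=\mathrm{mmse}(\gamma_k)$. The sequence $\gamma_k$ increases strictly to the smallest critical point $\gamma_{\rm alg}$ of $\phi$. Thus $d_k:=q_k-q_{k+1}>0$.

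Starting from $m^1=0$ and $z^1=y$, AMP computes
$$\lambda^k=\gamma_k\big(m^k+X^\top z^k/\delta\big),\qquad z^{k+1}=y-Xm^{k+1}+(\gamma_kq_{k+1}/\delta)\,z^k,$$
where $x^{k+1}=(m^{k+1},s^{k+1})$ lists the moments of the laws $P_{\lambda^k_j,\gamma_k}$. Put $\nu^k=m^k-\beta_0$ and $g^k=\lambda^k/\gamma_k-\beta_0$.

**Theorem B** (state evolution [BM11, BMN20]). *Under Assumption 1, the following limits hold in probability for each fixed $k$. The empirical law of the coordinates of $(\beta_0,g^1,\dots,g^k)$ converges in the Wasserstein distance $W_2$ to the law of $(\beta,G_1,\dots,G_k)$. Here $(G_i)$ is centered Gaussian, independent of $\beta\sim P_0$, with $\mathbb EG_iG_j=1/\gamma_{i\vee j}$. Moreover,*
$$\langle\nu^i,\nu^j\rangle\to q_{i\vee j},\qquad \langle z^i,z^j\rangle\to\delta(\sigma^2+q_{i\vee j}),\qquad\langle\varepsilon,z^i\rangle\to\delta\sigma^2 .$$

These covariances follow by induction from the general recursion $\delta\,\mathbb EG_iG_j=\sigma^2+\lim\langle\nu^i,\nu^j\rangle$. Indeed, $\beta+G_k$ is sufficient for $\beta$ among $(\beta+G_i)_{i\le k}$, so the latest error is orthogonal to all earlier estimates. See also [RV18].

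## 3 Main results

### 3.1 Consistency of a local minimizer

**Theorem 1.** *Let Assumptions 1 and 2 hold. There is a function $x_\star=(m_\star,s_\star)$ of $(X,y)$ that w.h.p. lies in $\Gamma^p$ and is a local minimizer of $F$, such that*
$$p^{-1}\big(\|m_\star-m_B\|_2^2+\|s_\star-s_B\|_1\big)\to0,\tag{1}$$
$$p^{-1}F(x_\star)\to\phi_\star=-\lim p^{-1}\log P(y\mid X),$$
*where all limits are in probability.*

The entries are bounded, so (1) is equivalent to $|x_\star-x_B|\to0$ in probability. The natural parameters of $x_\star$ then describe the full marginal laws.

**Theorem 2.** *Let Assumptions 1 and 2 hold. Let $x_\star\in\Gamma^p$ be any random point that satisfies (1) and is w.h.p. a local minimizer of $F$. Let $\pi_j$ be the law $P_{\lambda,\gamma}$ with moments $(m_{\star,j},s_{\star,j})$. Then*
$$\frac1p\sum_{j=1}^p\mathrm{KL}(\mu_j\|\pi_j)\to0\quad\text{in probability.}$$
*If $x_\star$ is chosen equivariantly under permutations of the coordinates, then $\mathbb E\big(\int f\,d\mu_j-\int f\,d\pi_j\big)^2\to0$ for every $j$ and every bounded measurable $f$.*

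For Lipschitz $f$, the last assertion is the second theorem of [CFLM23, Section 3.1], whose proof also uses symmetry across coordinates. The point in Theorem 1 can be made equivariant by first sorting the columns of $X$ by their first entries.

### 3.2 Local strong convexity

**Theorem 3.** *Let Assumption 1 hold and suppose $\phi''(\gamma_{\rm alg})>0$. There are constants $\rho,\kappa,C,k_0>0$ with the following properties.*

(a) *For each fixed $k\ge k_0$, w.h.p. $\nabla^2F\succeq\kappa I$ on $B(x^k,2\rho)\cap\Gamma^p$. This set contains exactly one local minimizer $x_{\rm alg}$, and $|x_{\rm alg}-x^k|^2\le Ce^{-\kappa k}\le\rho^2$.*

(b) *If also Assumption 2 holds and $\gamma_{\rm alg}=\gamma_\star$, then w.h.p. $\nabla^2F\succeq\kappa I$ on $B(x_B,\rho)\cap\Gamma^p$, and $x_\star$ is the only local minimizer in this set.*

These are the local convexity statements of [CFLM23, Sections 3.2 and 3.4].

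## 4 Proof ideas

### 4.1 The upper bound via entropy increments

Bound each term of $H(x_B)$ by the relative entropy of the true marginal:
$$F(x_B)\le L:=\sum_{j=1}^p\mathrm{KL}(\mu_j\|P_0)+U(x_B).$$
The mean of $\mathrm{KL}(\mu_j\|P_0)$ is the increase in the entropy of $y$ when the last column is added to the model. The mean squared residual is proportional to the derivative of that entropy in $\sigma^2$. The entropy is concave in each of these parameters, so Theorem A(a) controls both quantities.

**Proposition 1.** *Under Assumptions 1 and 2, $\limsup\mathbb EL/p\le\phi_\star$.*

This takes the place of the cavity interpolation, the overlap identities for $X\beta$, and the truncation argument in [CFLM23, Appendices C and E]. Because the bound is on $L$ itself, it also yields Theorem 2.

### 4.2 The lower bound via a test parameter

Since $D$ is a supremum, every choice of natural parameters bounds it from below. One explicit choice gives the following estimate, with no saddle problem to solve.

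**Proposition 2.** *Under Assumptions 1 and 2, there are $c,\rho_0>0$ such that*
$$F(x)/p\ \ge\ \phi_\star+c\big[(q(x)-q_\star)^2+(r(x)-q_\star)^2\big]-o_P(1),$$
*uniformly over $x\in K^p$ for which $q(x)$ and $r(x)$ are within $\rho_0$ of $q_\star$.*

Theorem 1 follows by minimizing $F$ over a small ball around $x_B$.

### 4.3 Local convexity via orthogonal increments

Successive differences of the AMP iterates are asymptotically orthogonal, and $X$ acts on them explicitly. In this basis, every difference contributes to $|X\ell|^2$ a square of the same form as the one produced by Gordon's inequality. A single Cauchy–Schwarz inequality handles them all. What remains is a block-diagonal quadratic form plus a perturbation of rank four. This replaces the Wasserstein-space reductions of [CFLM23, Appendix G].

## 5 Conclusion and discussion

Consistency of the TAP approximation follows from the known asymptotics of the evidence and overlap, together with one Gaussian comparison. No separate description of the posterior marginals is needed as input.

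We have not revisited the results of [CFLM23] on natural gradient descent and calibration, which are deduced there from local convexity and state evolution. Nor do we address the conjecture that $x_\star$ can be taken to be the global minimizer.

## Appendix A. Preliminaries

**Lemma 1** (minimizers are interior). *If $x$ is a local minimizer of $F$ on $K^p$ and $F(x)<\infty$, then $x\in\Gamma^p$.*

*Proof.* For $x'\in K^p$ and $t\downarrow0$, convexity of $H$ gives
$$0\le F(x+t(x'-x))-F(x)\le t\big[H(x')-H(x)+\nabla U(x)^\top(x'-x)\big]+o(t).$$
So $x$ minimizes $H$ plus a linear function over $K^p$. By Section 2.2, such a function has a unique minimizer, and it lies in $\Gamma^p$. ∎

**Lemma 2.** *Under Assumptions 1 and 2, $q(x_B)\to q_\star$ and $r(x_B)\to q_\star$ in probability.*

*Proof.* Let $Q=\langle\beta,\beta_0\rangle$ for a posterior sample $\beta$, and let $\bar Q=\mathbb E\beta_{0,1}^2-q_\star$. By Theorem A(b), both $\mathbb E|Q|$ and $\mathbb EQ=\mathbb E\beta_{0,1}^2-\mathbb Eq(x_B)$ tend to $\bar Q$. Hence $\mathbb E(|Q|-Q)\to0$, and $Q\to\bar Q$ in $L^1$.

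Its conditional expectations $\langle m_B,\beta_0\rangle=\mathbb E[Q\mid X,y,\beta_0]$ and $|m_B|^2=\mathbb E[Q\mid X,y]$ have the same limit. Likewise, $|\beta_0|^2$ and $\langle\mathbf 1,s_B\rangle=\mathbb E[|\beta_0|^2\mid X,y]$ tend to $\mathbb E\beta_{0,1}^2$ in $L^1$. Expanding $q(x_B)$ and $r(x_B)$ gives the claim. ∎

**Lemma 3** (Gordon's inequality). *Let $W\in\mathbb R^{n'\times p}$ have i.i.d. $N(0,1/p)$ entries. Let $g\in\mathbb R^p$ and $h\in\mathbb R^{n'}$ be independent standard Gaussian vectors. For any deterministic family $(w_t,e_t,\psi_t)\in\mathbb R^p\times\mathbb R^{n'}\times\mathbb R$,*
$$\mathbb P\big(\exists t:\ |Ww_t+e_t|^2<\psi_t\big)\le2\,\mathbb P\Big(\exists t:\ \big(\big||w_t|h+e_t\big|-\langle g,w_t\rangle\big)_+^2<\psi_t\Big).$$

*Proof.* Discard the indices with $\psi_t\le0$. The left event is then
$$\inf_t\max_{|u|=1}\{\langle u,Ww_t+e_t\rangle-\sqrt{\psi_t}\}<0.$$
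For a finite family, the claim is Gordon's min–max inequality [Gor88] in the form of [TOH15, Theorem 3(i)]. The general case follows by monotone convergence along a countable dense subfamily. ∎

## Appendix B. The upper bound: proof of Proposition 1

For $k\le p$ and $t>0$, let $y^{k,t}$ be the response formed from the first $k$ columns of $X$, with noise variance $t$. Let $J(k,t)$ be its differential entropy conditional on $X$. Thus $J(p,\sigma^2)=-\mathbb E\log P(y\mid X)$.

**Step 1. Entropy of nearby models.** Fix $a\in(0,1]$ and $t>0$, and let $k=\lceil ap\rceil$. Up to an additive constant, $J(k,t)$ is a Gaussian-channel mutual information. It can therefore only decrease if the variance of the design entries is lowered from $1/p$ to $a/k$.

After this change, $y^{k,t}/\sqrt a$ follows the model of Assumption 1, with $k$ columns, ratio $\delta/a$ and noise variance $t/a$. Dividing by $\sqrt a$ changes the entropy by $-\frac n2\log a$. Theorem A(a) now gives
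$$\liminf\frac{J(k,t)}p\ge\min_{\gamma>0}\Big\{\frac{t\gamma}2+\frac\delta2\log\frac{2\pi\delta}\gamma+a\,i(\gamma)\Big\}.$$
Let $\gamma_{a,t}$ attain this minimum. Since $\phi(\gamma_{a,t})\ge\phi_\star$,
$$\limsup\frac{J(p,\sigma^2)-J(k,t)}p\le(1-a)\,i(\gamma_{a,t})+(\sigma^2-t)\frac{\gamma_{a,t}}2.\tag{2}$$
As $(a,t)\to(1,\sigma^2)$, the function being minimized is uniformly coercive and converges locally uniformly to $\phi$. Uniqueness of $\gamma_\star$ gives $\gamma_{a,t}\to\gamma_\star$.

**Step 2. Adding columns.** For $1\le l\le p$,
$$J(l,\sigma^2)-J(l-1,\sigma^2)=I(\beta_{0,l};y^{l,\sigma^2}\mid X)=I(\beta_{0,1};y^{l,\sigma^2}\mid X)\ge I(\beta_{0,1};y\mid X).$$
The second equality is by symmetry. The inequality is data processing: given $X$, the remaining columns add independent noise.

Sum over $k<l\le p$, apply (2) with $t=\sigma^2$, divide by $1-a$, and let $a\uparrow1$. This gives
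$$\limsup\mathbb E\,\mathrm{KL}(\mu_1\|P_0)=\limsup I(\beta_{0,1};y\mid X)\le i(\gamma_\star).$$

**Step 3. Adding noise.** By de Bruijn's identity, $\partial_tJ(p,t)$ is half the Fisher information of $y^{p,t}$ given $X$. This is nonincreasing in $t$ [Sta59]. At $t=\sigma^2$, the score is $\nabla_y\log P(y\mid X)=-(y-Xm_B)/\sigma^2$. Hence, for $t<\sigma^2$,
$$(\sigma^2-t)\,\frac{\mathbb E\|y-Xm_B\|_2^2}{2\sigma^4}\le J(p,\sigma^2)-J(p,t).$$
Apply (2) with $a=1$ and let $t\uparrow\sigma^2$. This gives $\limsup\mathbb E|y-Xm_B|^2\le\sigma^4\gamma_\star$.

Finally, Lemma 2 and bounded convergence give $\mathbb E\log(\sigma^2+r(x_B))\to\log(\delta/\gamma_\star)$. Adding the three estimates,
$$\limsup\frac{\mathbb EL}p\le i(\gamma_\star)+\frac{\sigma^2\gamma_\star}2+\frac\delta2\log\frac{2\pi\delta}{\gamma_\star}=\phi_\star.\qquad∎$$

## Appendix C. The lower bound: proof of Proposition 2

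**Step 1. A scalar inequality.** Let $(m,s)\in K$, $\beta\in[-M,M]$, $\gamma>0$ and $g,\tau\in\mathbb R$. Put $\lambda=\gamma\beta+\sqrt\gamma g$, and evaluate $\Lambda,\hat m,v$ at $(\lambda,\gamma)$. We claim that
$$\begin{aligned}D(m,s)-\sqrt\gamma g(m-\beta)\ \ge\ &\Big[\lambda\beta-\frac{\gamma\beta^2}2-\Lambda\Big]-\frac\gamma2\big[(m-\beta)^2+s-m^2\big]\\&+\frac\tau2\big[(m-\beta)^2-(\hat m-\beta)^2\big]-\frac{\tau^2}2v(\hat m-\beta)^2-C|\tau|^3.\end{aligned}\tag{3}$$

Test the supremum defining $D$ at $(\lambda+u,\gamma)$. Since $\partial_\lambda^3\Lambda$ is bounded,
$$D(m,s)\ge[\lambda m-\gamma s/2-\Lambda]+u(m-\hat m)-u^2v/2-C|u|^3 .$$
The bracket, minus $\sqrt\gamma g(m-\beta)$, equals the first line on the right of (3).

Now take $u=\tau(\hat m-\beta)+|\tau|(m-\hat m)$. Then $|u|\le4M|\tau|$, and
$$u(m-\hat m)\ge\frac\tau2\big[(m-\beta)^2-(\hat m-\beta)^2\big]+\frac{|\tau|}2(m-\hat m)^2,$$
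$$\frac{u^2v}2\le\frac{\tau^2}2v(\hat m-\beta)^2+C\tau^2|m-\hat m| .$$
Since $C\tau^2|m-\hat m|\le\frac{|\tau|}2(m-\hat m)^2+\frac{C^2}2|\tau|^3$, the claim follows.

**Step 2. Gaussian comparison.** Condition on $(\beta_0,\varepsilon)$, and apply Lemma 3 with $w_x=m-\beta_0$ and $e_x=-\varepsilon$. It suffices to prove the proposition with $|y-Xm|^2$ replaced by $S_+^2$, where
$$S=\big|\sqrt q\,h-\varepsilon\big|-\langle g,m-\beta_0\rangle=\sqrt{\delta(\sigma^2+q)}-\langle g,m-\beta_0\rangle+o_P(1).$$
Here $q=q(x)$ and $r=r(x)$, and all errors are uniform in $x$.

Choose $\gamma=\delta/(\sigma^2+r)$, and use $S_+^2/(2\sigma^2)\ge\sqrt\gamma S-\gamma\sigma^2/2$. The modified value of $F(x)/p$ is then at least
$$\sqrt{\gamma\delta(\sigma^2+q)}-\frac{\gamma\sigma^2}2+\frac\delta2\log\frac{2\pi\delta}\gamma+\frac1p\sum_j\big[D(m_j,s_j)-\sqrt\gamma g_j(m_j-\beta_{0,j})\big]-o_P(1).$$

Apply (3) to each summand, with a common bounded $\tau$. The terms of (3) that do not involve $(m,s)$ average to $i(\gamma)$, $\mathrm{mmse}(\gamma)$ and $b(\gamma)$, with their stated coefficients. This law of large numbers is uniform over the compact range of $\gamma$, because the summands are continuous in $\gamma$ and have an integrable envelope. The last average is therefore at least
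$$i(\gamma)-\frac\gamma2(q+r)+\frac\tau2\big(q-\mathrm{mmse}(\gamma)\big)-\frac{\tau^2}2b(\gamma)-C|\tau|^3-o_P(1).$$
Take $\tau=(q-\mathrm{mmse}(\gamma))/(2b(\gamma))$, and recall that $\delta=\gamma(\sigma^2+r)$. Up to $o_P(1)$, the lower bound becomes
$$\phi(\gamma)-\frac\gamma2\Big(\sqrt{\sigma^2+q}-\sqrt{\sigma^2+r}\Big)^2+\frac{(q-\mathrm{mmse}(\gamma))^2}{8b(\gamma)}-C|q-\mathrm{mmse}(\gamma)|^3.\tag{4}$$

**Step 3. Expansion.** Write $q=q_\star+\xi$, $r=q_\star+\zeta$ and $\theta=\theta(\gamma_\star)\in(0,1)$. To first order,
$$\gamma-\gamma_\star=-\gamma_\star^2\zeta/\delta,\qquad \mathrm{mmse}(\gamma)-q_\star=\theta\zeta.$$
Up to $O(|\xi|^3+|\zeta|^3)$, the expression (4) therefore equals
$$\phi_\star+\frac{\gamma_\star^2}{8\delta}\Big[2(1-\theta)\zeta^2-(\xi-\zeta)^2+\frac{(\xi-\theta\zeta)^2}\theta\Big]=\phi_\star+\frac{\gamma_\star^2(1-\theta)}{8\delta}\Big[\frac{\xi^2}\theta+\zeta^2\Big].$$
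For small $\rho_0$, the cubic remainder is absorbed by this positive definite form. ∎

## Appendix D. The Bayes-optimal local minimizer

**Proof of Theorem 1.** By Lemma 2 and the Lipschitz property of $q$ and $r$, there is $\rho>0$ such that w.h.p. the set $\mathcal B=B(x_B,\rho)\cap K^p$ lies in the region of Proposition 2. This set is compact and depends only on $(X,y)$, and $F$ is lower semicontinuous. So we may choose a minimizer $x_\star$ of $F$ on $\mathcal B$ as a measurable function of $(X,y)$. Then
$$\frac Lp\ge\frac{F(x_B)}p\ge\frac{F(x_\star)}p\ge\phi_\star+c\big[(q(x_\star)-q_\star)^2+(r(x_\star)-q_\star)^2\big]-o_P(1).$$

Also $L/p\ge-C$ always, so $\mathbb E(L/p-\phi_\star)_-\to0$. Proposition 1 then forces $L/p\to\phi_\star$ in $L^1$. Consequently, in probability,
$$L/p,\ F(x_B)/p,\ F(x_\star)/p\to\phi_\star,\qquad q(x_\star),\ r(x_\star)\to q_\star.\tag{5}$$

Since $m_\star$ is a function of the data and $m_B=\mathbb E[\beta_0\mid X,y]$, bounded convergence gives
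$$\mathbb E|m_\star-m_B|^2=\mathbb Eq(x_\star)-\mathbb Eq(x_B)\to0 .$$

To treat the second moments, let $\bar x=(x_\star+x_B)/2\in\mathcal B$. The function $U$ depends on $x$ only through $m$ and $r(x)$, and
$$r(\bar x)=\tfrac12\big(r(x_\star)+r(x_B)\big)+\tfrac14|m_\star-m_B|^2.$$
So the values of $U$ at $x_\star$, $x_B$ and $\bar x$ agree up to $o_P(p)$. Strong convexity of $H$ now gives
$$\frac{F(x_\star)}p\le\frac{F(\bar x)}p\le\frac{F(x_\star)+F(x_B)}{2p}-\frac{\kappa_0}8|x_\star-x_B|^2+o_P(1).$$
With (5), this shows $|x_\star-x_B|\to0$ in probability, which is (1).

In particular, w.h.p. $x_\star$ is in the interior of $B(x_B,\rho)$, so it is a local minimizer of $F$ on $K^p$. Lemma 1 places it in $\Gamma^p$. The assertion about the evidence follows from (5) and Theorem A(a). ∎

**Proof of Theorem 2.** Insert the density of $\pi_j$ with respect to $P_0$, and use that its natural parameters attain the supremum in $D$. This gives
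$$\begin{aligned}\sum_j\mathrm{KL}(\mu_j\|\pi_j)&=\sum_j\mathrm{KL}(\mu_j\|P_0)-H(x_\star)-\nabla H(x_\star)^\top(x_B-x_\star)\\&=L-F(x_\star)+\big[U(x_\star)-U(x_B)-\nabla H(x_\star)^\top(x_B-x_\star)\big].\end{aligned}$$
At a local minimizer, $\nabla H(x_\star)=-\nabla U(x_\star)$. Since $|\nabla U|\le C$ w.h.p. and $|x_\star-x_B|\to0$, the bracket is $o_P(p)$.

We showed in (5) that $L/p\to\phi_\star$. By (1), Lemma 2 and Proposition 2, $F(x_\star)/p\ge\phi_\star-o_P(1)$. The nonnegative sum on the left is therefore $o_P(p)$.

Pinsker's inequality and bounded convergence give $p^{-1}\sum_j\mathbb E\|\mu_j-\pi_j\|_{\rm TV}^2\to0$. Under equivariance all summands are equal, which proves the last assertion. ∎

## Appendix E. Local convexity: proof of Theorem 3

### E.1 The design after $k$ steps of AMP

Let $\mathcal G_k$ be the $\sigma$-field generated by $\beta_0$, $\varepsilon$ and $(z^i,g^i)_{i\le k}$. It determines $x^{k+1}$. For $1\le i<k$, define the normalized increments
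$$\hat\nu^i=\frac{\nu^i-\nu^{i+1}}{\sqrt{d_i}},\qquad\hat z^i=\frac{z^i-z^{i+1}}{\sqrt{\delta d_i}},\qquad\hat g^i=\frac{g^i-g^{i+1}}{\sqrt{d_i/\delta}} .$$
Let $\hat g^0\in\mathbb R^p$ be a standard Gaussian vector independent of everything else.

**Lemma 4.** *Fix $k\ge1$ and $t,\eta>0$, and set*
$$Q(\ell)=\frac{\gamma_k}{\sigma^2}\langle g^k-\nu^k,\ell\rangle^2+\frac{\delta|\ell|^2-\gamma_k\langle\nu^k,\ell\rangle^2}{\sigma^2+t}-\frac1t\sum_{i=0}^{k-1}\langle\hat g^i,\ell\rangle^2 .$$
*For any $\mathcal G_k$-measurable family of pairs $(\ell,\psi)\in\mathbb R^p\times\mathbb R$ with $|\ell|\le1$,*
$$\mathbb P\big(\exists(\ell,\psi):|X\ell|^2/\sigma^2<\psi\big)\le2\,\mathbb P\big(\exists(\ell,\psi):Q(\ell)<\psi+\eta\big)+o(1).$$

*Proof.* Let $\Pi_\nu$ and $\Pi_z$ be the projections onto the spans of $(\nu^i)_{i\le k}$ and $(z^i)_{i\le k}$. By Theorem B, the families
$$(\hat\nu^1,\dots,\hat\nu^{k-1},\ \nu^k/\sqrt{q_k})\qquad\text{and}\qquad(\hat z^1,\dots,\hat z^{k-1},\ \sqrt{\gamma_k}\,z^k/\delta)$$
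are asymptotically orthonormal bases of these spans. The AMP recursion gives the exact identities
$$X^\top z^i=\delta(g^i-\nu^i),\qquad\Pi_z^\perp X\nu^i=\Pi_z^\perp\varepsilon\qquad(i\le k).$$
All errors below are uniform over $|\ell|\le1$.

The first identity yields $X^\top\hat z^i=\hat g^i-\sqrt\delta\,\hat\nu^i$. Hence
$$|\Pi_zX\ell|^2=\gamma_k\langle g^k-\nu^k,\ell\rangle^2+\sum_{i=1}^{k-1}\big(\sqrt\delta\langle\hat\nu^i,\ell\rangle-\langle\hat g^i,\ell\rangle\big)^2+o_P(1).\tag{6}$$
The second yields $\Pi_z^\perp X\hat\nu^i=0$. Hence
$$e(\ell):=\Pi_z^\perp X\Pi_\nu\ell=q_k^{-1}\langle\nu^k,\ell\rangle\,\Pi_z^\perp\varepsilon+o_P(1).$$
By Theorem B, $|\Pi_z^\perp\varepsilon|^2\to\delta\sigma^2-\gamma_k\sigma^4=\gamma_k\sigma^2q_k$.

Both $\Pi_zX\ell$ and $e(\ell)$ are $\mathcal G_k$-measurable. Given $\mathcal G_k$, the matrix $\Pi_z^\perp X\Pi_\nu^\perp$ has the law of $\Pi_z^\perp\tilde X\Pi_\nu^\perp$, where $\tilde X$ is an independent copy of $X$. This is the standard Gaussian conditioning lemma for AMP [Bol14, BM11].

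Apply Lemma 3 conditionally on $\mathcal G_k$, in the range of $\Pi_z^\perp$, with $w=\Pi_\nu^\perp\ell$ and shift $e(\ell)$. It replaces $|\Pi_z^\perp X\ell|^2$ by
$$\big(S-\langle\hat g^0,\ell\rangle\big)_+^2+o_P(1),\qquad S=\big||\Pi_\nu^\perp\ell|\,h+e(\ell)\big|.\tag{7}$$
Here we used $|\Pi_\nu\hat g^0|=o_P(1)$. Since $\delta-\gamma_k\sigma^2=\gamma_kq_k$,
$$S^2=\delta|\Pi_\nu^\perp\ell|^2+|e(\ell)|^2+o_P(1)=\delta|\ell|^2-\delta\sum_{i=1}^{k-1}\langle\hat\nu^i,\ell\rangle^2-\gamma_k\langle\nu^k,\ell\rangle^2+o_P(1).$$

For real $a,a'$, Cauchy–Schwarz gives
$$\frac{(a-a')^2}{\sigma^2}\ge\frac{a^2}{\sigma^2+t}-\frac{a'^2}t .$$
When $a\ge0$, the same holds with $(a-a')_+$ on the left. Apply this to (7) and to each summand in (6). The terms $\langle\hat\nu^i,\ell\rangle^2$ cancel, leaving $Q(\ell)-o_P(1)$. ∎

### E.2 The Hessian

In this subsection, $\gamma=\gamma_{\rm alg}$, $q=\mathrm{mmse}(\gamma)=\delta/\gamma-\sigma^2$, $b=b(\gamma)$ and $\theta=\theta(\gamma)<1$.

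**Step 1. Reduction to four vectors.** Let $\Sigma(x)$ be the block-diagonal matrix with blocks $\Sigma(m_j,s_j)$. For $x\in\Gamma^p$ and a direction $\mathbf l=(\ell,\ell')$ with $|\mathbf l|=1$,
$$\langle\mathbf l,\nabla^2F(x)\mathbf l\rangle=\langle\mathbf l,\Sigma(x)^{-1}\mathbf l\rangle+\frac{|X\ell|^2}{\sigma^2}-\frac{(n/p)\,|\ell|^2}{\sigma^2+r(x)}-\frac{(n/p)\,\langle(-2m,\mathbf 1),\mathbf l\rangle^2}{2(\sigma^2+r(x))^2}.$$
For small $\tau>0$, define $t$ and $\Sigma_\tau$ by
$$\frac\delta{\sigma^2+t}=\gamma-\tau,\qquad\Sigma_\tau^{-1}=\Sigma^{-1}-\tau\operatorname{diag}(1,0).$$
If $\tau\le\kappa_0/2$, then $\Sigma_\tau$ is continuous on $\Gamma$ and $0\prec\Sigma_\tau\preceq(2/\kappa_0)I$.

By Lemma 4, it suffices to bound the Hessian form from below w.h.p. with $Q(\ell)$ in place of $|X\ell|^2/\sigma^2$, uniformly over $\mathbf l$ and $x\in B(x^{k+1},2\rho)\cap\Gamma^p$. We can write $\sum_i\langle\hat g^i,\ell\rangle^2=\langle g_\omega,\ell\rangle^2$, where $g_\omega=\sum_i\omega_i\hat g^i$ for some unit vector $\omega\in\mathbb R^k$ depending on $\ell$.

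By Theorem B, $r(x^{k+1})\to q_{k+1}$ and $|\nu^k-\nu^{k+1}|^2\to d_k$. Let $o_k(1)$ denote a deterministic quantity that vanishes as $k\to\infty$. Up to an error $O(\rho)+o_k(1)+o_P(1)$, the modified form equals
$$\langle\mathbf l,\Sigma_\tau(x)^{-1}\mathbf l\rangle+\sum_{\alpha=0}^3c_\alpha\langle u_\alpha,\mathbf l\rangle^2,\tag{8}$$
where
$$u_0=(g_\omega,0),\quad u_1=(g^k-\nu^{k+1},0),\quad u_2=(\nu^{k+1},0),\quad u_3=(-2m^{k+1},\mathbf 1),$$
$$c_0=-\frac1t,\qquad c_1=\frac\gamma{\sigma^2},\qquad c_2=-\frac{\gamma(\gamma-\tau)}\delta,\qquad c_3=-\frac{\gamma^2}{2\delta}.$$

Let $A$ be the Gram matrix with entries $A_{\alpha\alpha'}=\langle u_\alpha,\Sigma_\tau(x)u_{\alpha'}\rangle$, and set
$$\chi(A)=\min\big\{1,\ \lambda_{\min}\big(I+A^{1/2}\operatorname{diag}(c_\alpha)A^{1/2}\big)\big\}.$$
The change of variables $f=\Sigma_\tau(x)^{-1/2}\mathbf l$ shows that (8) is at least $\chi(A)|f|^2$. Here $|f|^2\ge\kappa_0/2$, and $\chi$ is continuous. It therefore suffices to show that $A$ is uniformly close to a fixed matrix $A^\tau$ with $\chi(A^\tau)>0$.

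**Step 2. The limiting Gram matrix.** Take independent $\beta\sim P_0$, $G\sim N(0,1/\gamma)$ and $Z\sim N(0,1)$. Evaluate $\hat m,v,\Sigma_\tau$ at $\lambda=\gamma(\beta+G)$, and put $N=\hat m-\beta$. Let $A^\tau$ be the Gram matrix, for the inner product $\mathbb E[u^\top\Sigma_\tau u']$, of
$$(Z,0),\qquad(G-N,0),\qquad(N,0),\qquad(-2\hat m,1).$$

The increments $G_i-G_{i+1}$ are independent of one another and of $(\beta,G_k)$. So the empirical law of $(\beta_0,g^k,g_\omega)$ converges in $W_2$ to the law of $(\beta,G_k,Z)$, uniformly in $\omega$. At $x=x^{k+1}$, this gives $A=A^\tau+o_k(1)+o_P(1)$.

For other $x\in B(x^{k+1},2\rho)\cap\Gamma^p$, call $j$ good if $|\lambda_j^k|\le T$ and $\|x_j-x_j^{k+1}\|_2\le\sqrt\rho$.

- For good $j$, the point $x_j^{k+1}$ lies in a compact subset of $\Gamma$ that depends on $T$ but not on $k$. Thus $\Sigma_\tau(x_j)-\Sigma_\tau(x_j^{k+1})\to0$ uniformly as $\rho\to0$.
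- W.h.p. the other indices form a fraction at most $C(\rho+T^{-2})$. The limiting laws of the entries of $u_\alpha$ have fourth moments bounded uniformly in $k$, and $\Sigma_\tau$ is bounded. By $W_2$ convergence, these indices contribute at most $C(\rho+T^{-2})^{1/2}+o_P(1)$ to $A$.

Choose $T$ large, then $\rho$ small and $k$ large. Then w.h.p. $A$ is within any prescribed distance of $A^\tau$, uniformly in $x$ and $\omega$. The choice of $\rho$ does not depend on $k$.

**Step 3. Positivity.** Since $Z$ is centered and independent of $(\beta,G)$, the index $0$ forms its own block of $A^\tau$. We have
$$A^\tau_{00}=\mathbb E\frac v{1-\tau v}=q+\tau b+O(\tau^2),\qquad t=q+\tau\frac\delta{\gamma^2}+O(\tau^2).$$
As $b<\delta/\gamma^2$, it follows that $1+c_0A_{00}^\tau>0$ for small $\tau>0$.

By continuity, it suffices to treat the remaining block at $\tau=0$. There $u^\top\Sigma u'$ is a covariance under $P_{\lambda,\gamma}$, and $(-2\hat m,1)$ represents the squared deviation from the mean.

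Note that $G-N=\lambda/\gamma-\hat m$ is a function of $\lambda$, while $\mathbb E[N\mid\lambda]=0$ and $\mathbb E[N^2\mid\lambda]=v$. Hence
$$A^0_{12}=A^0_{23}=0,\qquad 1+c_2A^0_{22}=1-\gamma^2b/\delta=1-\theta>0 .$$

Only the indices $1$ and $3$ remain. Let $v'$ and $v''$ be the derivatives of $v$ in $\lambda$, which are the third and fourth cumulants of $P_{\lambda,\gamma}$. Gaussian integration by parts in $G$ gives
$$A^0_{11}=\mathbb E[G^2v]-b=\frac q\gamma+\mathbb Ev''-b,\qquad A^0_{13}=\mathbb E[Gv']=\mathbb Ev'',\qquad A^0_{33}=\mathbb Ev''+2b .$$
Any Euclidean vectors $w_1,w_3$ with this Gram matrix therefore satisfy $\|w_3-w_1\|^2=q/\gamma+b$. Write $w_3=(w_3-w_1)+w_1$. By Cauchy–Schwarz, for every $f$,
$$-c_3(w_3\cdot f)^2\le\frac{\gamma^2}{2\delta}\Big(\frac q\gamma+b+\frac{\sigma^2}\gamma\Big)\big(\|f\|^2+c_1(w_1\cdot f)^2\big)=\frac{1+\theta}2\big(\|f\|^2+c_1(w_1\cdot f)^2\big).$$
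Since $(1+\theta)/2<1$, this block is positive as well.

Thus $\chi(A^\tau)>0$ for some small $\tau>0$. Fixing this $\tau$, and then choosing $\rho$ and $k_0$ as in Steps 1 and 2, proves the Hessian bound in Theorem 3(a).

### E.3 The local minimizer

**Part (a).** The recursion for $\gamma_k$ has derivative $\theta<1$ at $\gamma_{\rm alg}$, so $d_k\le Ce^{-ck}$. The AMP recursion gives
$$y-Xm^{k+1}=z^{k+1}-z^k+\gamma_k(\sigma^2+d_k)z^k/\delta .$$
Together with $r(x^{k+1})\to q_{k+1}$, this shows that, up to $o_P(1)$ in the norm $|\cdot|$,
$$\nabla_mF(x^{k+1})=\gamma_km^k-\gamma_{k+1}m^{k+1}-\sigma^{-2}X^\top\big(z^{k+1}-z^k+\gamma_kd_kz^k/\delta\big),$$
$$\nabla_sF(x^{k+1})=\tfrac12(\gamma_{k+1}-\gamma_k)\mathbf 1 .$$
By Theorem B, w.h.p. $|\nabla F(x^{k+1})|^2\le Cd_k$.

Let $x_{\rm alg}$ minimize $F$ on $B(x^k,2\rho)\cap K^p$. The segment from $x^k$ to $x_{\rm alg}$ lies in $\Gamma^p$, except possibly at its end. The function $F$ is continuous along this segment, because $H$ is convex and lower semicontinuous. The Hessian bound therefore gives
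$$|x_{\rm alg}-x^k|\le2|\nabla F(x^k)|/\kappa\le Ce^{-ck}.$$
For large $k$, the point $x_{\rm alg}$ is thus interior to the ball, and it lies in $\Gamma^p$ by Lemma 1. Strict convexity makes it the only local minimizer in $B(x^k,2\rho)\cap\Gamma^p$. Decreasing $\kappa$ and increasing $k_0$ if necessary completes part (a).

**Part (b).** As in Appendix D,
$$\mathbb E|m^{k+1}-m_B|^2=\mathbb Eq(x^{k+1})-\mathbb Eq(x_B)\to q_{k+1}-q_\star.$$
This limit vanishes as $k\to\infty$, because $\gamma_{\rm alg}=\gamma_\star$.

The $m$-components of $\nabla H(x_\star)=-\nabla U(x_\star)$ and $\nabla H(x^{k+1})$ are w.h.p. bounded by $C$ in the norm $|\cdot|$. Their $s$-components are $-\frac12(\gamma_\star+o_P(1))\mathbf 1$ and $-\frac12\gamma_k\mathbf 1$. Strong convexity of $H$ gives
$$\kappa_0|x_\star-x^{k+1}|^2\le\langle\nabla H(x_\star)-\nabla H(x^{k+1}),x_\star-x^{k+1}\rangle\le C|m_\star-m^{k+1}|+C(\gamma_\star-\gamma_k)+o_P(1).$$
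By Theorem 1 and Markov's inequality,
$$\lim_{k\to\infty}\limsup_{p\to\infty}\mathbb P(|x^{k+1}-x_B|>\rho)=0.$$
Outside this event, $B(x_B,\rho)\subset B(x^{k+1},2\rho)$. Since $\rho$ and $\kappa$ do not depend on $k$, part (b) follows from part (a) and Theorem 1. ∎
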